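# Ricci flow as a gradient flow on the manifold of Riemannian metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ricci tensor is a vector field on the manifold of all Riemannian metrics on a closed manifold $M$. It is not a gradient for the $L^2$-metric. Perelman showed that it becomes a gradient after a Lie derivative has been added to it. Bauer, Harms and Michor derived the condition for the Ricci tensor itself to be the gradient for a Sobolev-type metric, and left open whether such a metric exists. In this work an explicit metric of this kind is constructed on every $M$. It is diffeomorphism invariant and pseudo-differential of order zero, and the potential is Perelman's $\lambda$. The question is also settled for the volume normalized flow. In dimension at least three, this is a gradient flow for an invariant metric if and only if every Ricci soliton on $M$ is Einstein and no Einstein metric on $M$ has twice its Einstein constant as a positive Laplace eigenvalue. The proof requires a smooth, strictly monotone replacement for Perelman's shrinker entropy. Finally it is shown that Perelman's weighted $L^2$-metric has vanishing geodesic distance.

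## 1. Introduction

### 1.1. The Riemannian setting for Ricci flow

Let $\mathcal M$ be the manifold of smooth Riemannian metrics on a closed manifold $M$ of dimension $m$, and let $\mathcal M_1$ be the submanifold of metrics of volume one. Ricci flow and normalized Ricci flow [15] are the flows of the vector fields
$$-2\operatorname{Ric}\quad\text{on }\mathcal M,\qquad X=-2\operatorname{Ric}+\frac2m\Big(\int_M R\operatorname{vol}(g)\Big)g\quad\text{on }\mathcal M_1 .$$
Whether a vector field is a gradient depends on the Riemannian metric that is put on $\mathcal M$. This work determines when a diffeomorphism invariant metric with this property exists.

### 1.2. Related work

- For the $L^2$-metric, Ricci flow is not a gradient flow, see [22]. On a conformal class of a surface, the normalized flow is one [23].
- Perelman [24] showed that $-2(\operatorname{Ric}+\nabla^2f)$ is the gradient of $\lambda$ for a weighted $L^2$-metric. Scale invariant monotone entropies were introduced in [24] and [14].
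- Bauer, Harms and Michor [2, section 5] characterized the Sobolev-type metrics for which $\operatorname{Ric}$ is a gradient by an equation for the operator defining the metric. They observed that none of their examples solves it in general dimension.
- Kröncke [19] studied the entropies near Einstein metrics. Twice the Einstein constant appears there as a spectral threshold for stability.
- In finite dimensions, a vector field with a strict Lyapunov function is a gradient away from its zeros [1]. Brooks and Maas [4] give the exact condition at non-degenerate zeros.

### 1.3. Ricci flow versus modified Ricci flow

Perelman's vector field and the Ricci field define the same flow on isometry classes. One might expect that a gradient structure can always be transferred from one to the other. This is false for the normalized flow, as section 5 shows.

The difficulty lies at the zeros, which are the Einstein metrics. They are never isolated, their moduli spaces may be singular, and the dimension of the isometry group jumps near them. For the last reason the usual projection along diffeomorphism orbits is not continuous in $g$. It is replaced here by the projection along Hessians, which is smooth everywhere.

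For the normalized flow there is a second difficulty. The shrinker entropy is defined by a non-convex minimization problem, and it is not known to be differentiable on all of its domain.

### 1.4. Content of this work

- Sections 2 and 3 contain the notation and the *variational formulas*.
- Section 4 treats *Ricci flow*.
- Section 5 gives two *obstructions* for the normalized flow.
- In sections 6 and 7 the *entropy* is studied and then smoothed.
- Section 8 completes the result for *normalized Ricci flow*.
- Section 9 is about *geodesic distance*.

### 1.5. Contributions of this work

- On every closed manifold, Ricci flow is the gradient flow of $\lambda$ for an explicit Sobolev-type metric of order zero (theorem 4.2). This answers the existence question left open in [2]. Differential operators do not suffice in general (proposition 4.3).
- The manifolds on which normalized Ricci flow is a gradient flow for an invariant metric are characterized (theorem 8.1). They include all closed three-manifolds. On $\mathbb{CP}^n$ with $n\ge2$ and on $S^2\times S^2$, the normalized flow is not a gradient flow for any metric, invariant or not.
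- Perelman's metric has vanishing geodesic distance on $\mathcal M$ (theorem 9.1).

## 2. The manifold of metrics and notation

### 2.1. Basic assumptions and conventions

**Assumption.** *$M$ is a closed connected manifold of dimension $m\ge2$.*

The scalar curvature is $R$, and $\Delta=\operatorname{Tr}\nabla^2$ has non-positive spectrum. For a function $f$ one sets $\Delta_fu=\Delta u-\langle\nabla f,\nabla u\rangle$. The word *invariant* refers to the action of $\operatorname{Diff}(M)$ by pullback. The derivative of a function $E$ in the direction of the vector field $X$ is written $XE$.

The Banach manifold of metrics of Hölder class $C^{k,1/2}$ is denoted by $\mathcal M^k$. Two integers are fixed throughout:
$$s=m+3,\qquad l=3s+2 .$$
It will be used that the inverse of a smooth family of invertible elliptic operators is again a smooth family.

### 2.2. Sobolev-type metrics and gradients

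A *weak Riemannian metric* $G$ is a smooth field of positive definite symmetric bilinear forms on the tangent spaces. It is of *Sobolev type* if it is invariant and
$$G_g(h,k)=\int_M\langle P_gh,k\rangle\operatorname{vol}(g),$$
where $P_g$ is a positive, symmetric, elliptic pseudo-differential operator on $\Gamma(S^2T^*M)$ of order at least zero, and $(g,h)\mapsto P_gh$ is smooth. Such an operator has index zero and is therefore bijective. This is the setting of [2].

A vector field $V$ is a *gradient* for $G$ if $dE=G(V,\cdot)$ for some smooth function $E$.

**Lemma.** *If $V$ is a gradient for $G$ and $V(g)=0$, then the linearization $dV_g$ is $G_g$-symmetric.*

*Proof.* Differentiating $dE=G(V,\cdot)$ at $g$ gives $d^2E(h,k)=G_g(dV_gh,k)$. ∎

### 2.3. Regular functions

A smooth function $E$ on an open subset of $\mathcal M$ or $\mathcal M_1$ is called *regular* if it is invariant and
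$$dE_g(h)=\int_M\langle\alpha_g,h\rangle\operatorname{vol}(g)$$
for a smooth equivariant mapping $g\mapsto\alpha_g\in\Gamma(S^2T^*M)$. A smooth function of finitely many regular functions is regular. The next lemma is an instance of the regularity argument of Ebin and Marsden [13].

**Lemma.** *A smooth invariant function on $\mathcal M^k$ restricts to a regular function on $\mathcal M$.*

*Proof.* The differential $\beta_g=dE_g$ is a smooth equivariant mapping from $\mathcal M$ into tensor densities of some fixed Sobolev class $H^r$, with $r$ possibly negative. Equivariance gives $\mathcal L_\xi\beta_g=d\beta_g(\mathcal L_\xi g)$ for every vector field $\xi$ on $M$. The right hand side is smooth in $g$ with values in $H^r$. Hence $\beta$ is smooth with values in $H^{r+1}$, and the claim follows by induction. ∎

### 2.4. Gradient structures away from the zeros

The following construction goes back to [1].

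**Lemma.** *Let $V$ be an invariant vector field and $E$ a regular function. On the open set where $dE(V)>0$ there is a Sobolev-type metric $G$ of order zero with $dE=G(V,\cdot)$.*

*Proof.* Let $(\cdot,\cdot)$ be the $L^2$-metric and set
$$G(h,k)=(h,k)-\frac{(h,V)(k,V)}{(V,V)}+\frac{dE(h)\,dE(k)}{dE(V)} .$$
The first two terms form a semidefinite form with kernel $\mathbb RV$, and the last term is positive on this kernel. The operator $P$ is the identity plus a smoothing operator of finite rank. Inserting $h=V$ gives $dE(k)$. ∎

The same formula can be applied to a Sobolev-type metric of any order in place of the $L^2$-metric.

## 3. Variational formulas

### 3.1. Variation of energy and entropy

For a metric $g$ and a function $f$, let $\mu$ be the probability measure proportional to $e^{-f}\operatorname{vol}(g)$. Put
$$F(g,f)=\int_M(R+|\nabla f|^2)\,d\mu,\qquad S(g,f)=\int_Mf\,d\mu+\log\int_Me^{-f}\operatorname{vol}(g).$$
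Neither quantity changes when a constant is added to $f$. One calls $f$ *normalized* if $\mu=e^{-f}\operatorname{vol}(g)$.

The following formulas are from [24, section 1.1]. If $g$ is varied in the direction $h$ while $\mu$ is kept fixed, then
$$\delta F=-\int_M\langle\operatorname{Ric}+\nabla^2f,h\rangle\,d\mu,\qquad \delta S=\frac12\int_M\operatorname{Tr}h\,d\mu. \tag{1}$$
If $g$ is fixed and $f$ is varied in a direction $\varphi$ with $\int\varphi\,d\mu=0$, then
$$\delta F=-\int_M\varphi\,(2\Delta f-|\nabla f|^2+R)\,d\mu,\qquad\delta S=-\int_M\varphi f\,d\mu. \tag{2}$$

### 3.2. The soliton tensor

**Lemma.** *Let $\rho\in\mathbb R$, and assume that*
$$2\Delta f-|\nabla f|^2+R+2\rho f\quad\text{is constant.} \tag{3}$$
*Then $Z=\operatorname{Ric}+\nabla^2f-\rho g$ is $L^2(\mu)$-orthogonal to all Hessians, and*
$$\operatorname{Tr}Z+(\Delta_f+2\rho)f\quad\text{is constant.} \tag{4}$$
*If $\rho=F/m$, then $Z$ is also orthogonal to $g$.*

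*Proof.* One has $\operatorname{div}\operatorname{Ric}=\frac12dR$ and $\operatorname{div}\nabla^2f=d\Delta f+\operatorname{Ric}(\nabla f,\cdot)$. Hence
$$\operatorname{div}Z-Z(\nabla f,\cdot)=\tfrac12\,d\big(2\Delta f-|\nabla f|^2+R+2\rho f\big)=0 .$$
Partial integration gives the first claim. The function in (4) differs from the one in (3) by $m\rho$. Finally $\int\operatorname{Tr}Z\,d\mu=F-m\rho$. ∎

### 3.3. Perelman's eigenvalue

The number $\lambda(g)=\inf_fF(g,f)$ is the lowest eigenvalue of $-4\Delta+R$. If $f$ is the normalized minimizer, then $e^{-f/2}$ is the positive eigenfunction. The eigenvalue is simple, so $\lambda$ and $f$ depend smoothly on $g$. Equation (3) holds with $\rho=0$, and by (1)
$$d\lambda(h)=-\int_M\langle\operatorname{Ric}+\nabla^2f,h\rangle\,d\mu. \tag{5}$$

## 4. Ricci flow

### 4.1. Projection along Hessians

Let $g$ and $f$ be smooth. Write $H=\nabla^2$, and let $H^*$ be its adjoint in $L^2(\mu)$. The operator $H^*H$ is elliptic of order four. Its kernel consists of the constants for every $g$, because $\nabla^2u=0$ implies $\Delta u=0$. It is therefore invertible on functions of $\mu$-mean zero, and
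$$u(h)=-(H^*H)^{-1}H^*h,\qquad \pi h=h+\nabla^2u(h)$$
depend smoothly on $(g,f,h)$. The operator $\pi$ is the orthogonal projection onto the complement of the Hessians.

Let $[v]=v-\int v\,d\mu$, and define
$$Dh=\big[\operatorname{Tr}\pi h+\Delta_fu(h)\big].$$

**Lemma.** *The operator $\pi+D^*D$ is pseudo-differential of order zero. It is symmetric and positive in $L^2(\mu)$, and its principal symbol is positive definite.*

*Proof.* The quadratic form is $\|\pi h\|^2+\|Dh\|^2$. If it vanishes, then $h=-\nabla^2u(h)$ and $\Delta_fu(h)=0$. Hence $u(h)$ is constant and $h=0$.

The operator $u$ has order $-2$. At a unit covector $\xi$ the principal symbols of $\pi$ and $D$ are
$$h\mapsto h-h(\xi,\xi)\,\xi\otimes\xi,\qquad h\mapsto\operatorname{Tr}h-2h(\xi,\xi).$$
The kernel of the first is spanned by $\xi\otimes\xi$, on which the second takes the value $-1$. ∎

### 4.2. The gradient structure

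**Theorem.** *Let $f$ be the normalized minimizer defining $\lambda(g)$, and let $\pi$ and $D$ be as in section 4.1. Then*
$$G_g(h,k)=\frac12\int_M\big(\langle\pi h,\pi k\rangle+Dh\,Dk\big)\,e^{-f}\operatorname{vol}(g)$$
*is a Sobolev-type metric of order zero on all of $\mathcal M$, and*
$$d\lambda=G(-2\operatorname{Ric},\cdot).$$

*Proof.* The construction is smooth in $g$ and invariant. By lemma 4.1 the operator $P_g=\frac12e^{-f}(\pi+D^*D)$ has the properties required in section 2.2.

By lemma 3.2 the tensor $\operatorname{Ric}+\nabla^2f$ is orthogonal to all Hessians. Therefore
$$u(\operatorname{Ric})=[f],\qquad\pi\operatorname{Ric}=\operatorname{Ric}+\nabla^2f .$$
Equation (4) with $\rho=0$ now says that $D\operatorname{Ric}=0$. Since $\pi$ is an orthogonal projection, one gets from (5)
$$G(-2\operatorname{Ric},k)=-\int_M\langle\pi\operatorname{Ric},k\rangle\,d\mu=d\lambda(k).\qquad∎$$

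In particular $\lambda$ increases strictly except at Ricci-flat metrics. If $M$ carries no such metric, then section 2.4 also yields gradient structures of every positive order. Whether these exist when $M$ does carry a Ricci-flat metric is not decided here.

### 4.3. Differential operators

**Proposition.** *On the torus $T^m$, the Ricci field is not a gradient for any Sobolev-type metric whose operators $P_g$ are differential operators.*

*Proof.* Assume the contrary, and let $g$ be the standard metric on $\mathbb R^m/(2\pi\mathbb Z)^m$. By invariance $P_g$ has constant coefficients. Put $e_j=dx^j\otimes dx^j$ and $h=e_1+e_2$.

Let $j\in\{1,2\}$, and let $n\ne0$ be an integer. The tensor $\cos(nx^j)h$ is annihilated by $\operatorname{div}-\frac12d\operatorname{Tr}$. So the linearization of $-2\operatorname{Ric}$ acts on it as $\Delta$, with eigenvalue $-n^2$. The tensor $\cos(nx^j)e_j$ is a Lie derivative of $g$ and lies in the kernel. By lemma 2.2 these two tensors are $G$-orthogonal.

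Let $p(\xi)$ be the full symbol of $P_g$. It follows that the polynomial $n\mapsto\operatorname{Re}\langle p(n\,dx^j)h,e_j\rangle$ vanishes at all non-zero integers, hence also at zero. This means $G(h,e_j)=0$. Summing over $j$ gives $G(h,h)=0$, a contradiction. ∎

## 5. Obstructions for the normalized flow

### 5.1. Two conditions on the manifold

A *Ricci soliton* is a metric with $\operatorname{Ric}+\frac12\mathcal L_\xi g=\rho g$ for some vector field $\xi$ and some constant $\rho$. Consider the following conditions.

**(A)** Every Ricci soliton on $M$ is Einstein.

**(B)** If $g$ is a metric on $M$ with $\operatorname{Ric}=\rho g$ and $\rho>0$, then $2\rho$ is not an eigenvalue of $-\Delta$ on functions.

### 5.2. Solitons

**Lemma.** *If $X$ is a gradient for an invariant weak Riemannian metric on $\mathcal M_1$, then (A) holds.*

*Proof.* Let $dE=G(X,\cdot)$. This one-form is invariant, and $\mathcal M_1$ is connected. So $E(\phi^*g)-E(g)$ is independent of $g$ for each diffeomorphism $\phi$. Hence $c(\xi)=dE(\mathcal L_\xi g)$ is independent of $g$. Differentiating it along a second fundamental vector field shows that $c$ vanishes on Lie brackets.

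Every vector field is a finite sum of brackets. Indeed, for $v$ with compact support in a chart,
$$2v\,\partial_i=[\partial_i,x^iv\,\partial_i]-[x^i\partial_i,v\,\partial_i],$$
and the fields $\partial_i$ and $x^i\partial_i$ may be cut off outside the support of $v$. Thus $c=0$.

At a soliton of volume one, $X=\mathcal L_\xi g$. Therefore $G(X,X)=c(\xi)=0$, and $g$ is Einstein. ∎

### 5.3. Resonant Einstein metrics

**Lemma.** *Let $m\ge3$. If $X$ is a gradient for some weak Riemannian metric on $\mathcal M_1$, invariant or not, then (B) holds.*

*Proof.* Let $g\in\mathcal M_1$ satisfy $\operatorname{Ric}=\rho g$ with $\rho>0$, and let $\Delta u=-2\rho u$. Then $u$ has mean zero, so $h=ug$ is tangent to $\mathcal M_1$. The total scalar curvature is stationary on $\mathcal M_1$ at $g$. The formula for the conformal change of the Ricci tensor [3, 1.159] gives
$$dX_gh=(m-2)\nabla^2u+(\Delta u+2\rho u)g=(m-2)\nabla^2u .$$
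This is a Lie derivative of $g$, and $X$ vanishes on the orbit of $g$. Hence $(dX_g)^2h=0$. By lemma 2.2,
$$G(dX_gh,dX_gh)=G\big((dX_g)^2h,h\big)=0 .$$
So $\nabla^2u=0$, and $u=0$. ∎

## 6. The scale invariant entropy

### 6.1. Definition and known properties

Define
$$Y(g,f)=F(g,f)\,e^{2S(g,f)/m},\qquad Y(g)=\inf_fY(g,f).$$
From now on a *minimizer* is a minimizer of $Y(g,\cdot)$, and $\rho=F(g,f)/m$.

By (2), a minimizer satisfies (3). So the tensor $Z$ of lemma 3.2 is orthogonal to $g$ and to all Hessians. By (1), the derivative of $Y(\cdot,\cdot)$ at a minimizer is
$$dY_{(g,f)}(h,\varphi)=-e^{2S/m}\int_M\langle Z,h\rangle\,d\mu . \tag{6}$$
The tensor $X+2Z$ is a Hessian plus a constant multiple of $g$. Therefore
$$dY_{(g,f)}(X,\varphi)=2e^{2S/m}\int_M|Z|^2\,d\mu . \tag{7}$$

Perelman's entropy at scale $\tau>0$ is
$$\mathcal W(g,\tau)=\inf_f\Big(\tau F+S-\frac m2\log(4\pi\tau)-m\Big).$$
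Two of his results [24, section 3] will be used; see also [9, chapter 17].

- For smooth $g$, $\mathcal W(g,\tau)$ is negative for small $\tau$ and tends to zero as $\tau\to0$.
- Ricci flow preserves the condition $\lambda>0$, and under this condition $\nu=\inf_\tau\mathcal W(\cdot,\tau)$ is non-decreasing.

Put $Y_*=2\pi em$. If $F>0$, the expression defining $\mathcal W$ is smallest at $\tau=m/(2F)$, where it equals $\frac m2\log(Y(g,f)/Y_*)$. For a fixed smooth metric $g$ this implies
$$Y(g)<Y_*,\qquad\liminf_{F(g,f)\to\infty}Y(g,f)\ge Y_* . \tag{8}$$
Moreover, if $Y(g)>0$, then $\lambda(g)>0$ and $Y(g)=Y_*e^{2\nu(g)/m}$. Thus $Y$ is non-decreasing along Ricci flow once it is positive.

### 6.2. Compactness of minimizers

**Lemma.** *Every $g\in\mathcal M_1$ has a smooth minimizer. Let $g_j\in\mathcal M_1$ converge in $\mathcal M^l$ to a metric $g$, and let $f_j$ be normalized minimizers. Then the $f_j$ are bounded in $C^l$, all their limit points in $C^{l-1}$ are minimizers for $g$, and $Y(g_j)\to Y(g)$.*

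*Proof.* First it is shown that $\limsup Y(g_j)<Y_*$. Pass to a subsequence realizing the upper limit. The Ricci flows starting at $g_j$ exist on a common interval $[0,t_0]$ with uniformly bounded curvature. By the derivative estimates and the compactness theorem [17], a subsequence of $g_j(t_0)$ converges smoothly, up to diffeomorphisms, to a smooth metric $g'$. The function $Y$ is upper semicontinuous, being an infimum. Hence
$$\limsup Y(g_j)\le\max\big(0,Y(g')\big)<Y_* .$$

Next, let $f_j$ be any smooth functions with $\limsup Y(g_j,f_j)<Y_*$. It is claimed that $F(g_j,f_j)$ is bounded. Otherwise it tends to infinity along a subsequence. Given $\varepsilon>0$, fix a smooth metric $\hat g$ that is $\varepsilon$-close in $C^2$ to all $g_j$ with large $j$. Choose $\hat f_j$ so that $(\hat g,\hat f_j)$ and $(g_j,f_j)$ define the same measure. Then the values of $S$ differ by $O(\varepsilon)$, and for large $j$ the values of $F$ differ by a factor $1+O(\varepsilon)$. By (8) for $\hat g$ one gets
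$$\liminf Y(g_j,f_j)\ge(1-O(\varepsilon))\,Y_* ,$$
which is a contradiction for small $\varepsilon$.

For normalized $f$ put $w=e^{-f/2}$. Then
$$F=\int_M(4|\nabla w|^2+Rw^2)\operatorname{vol}(g),\qquad S=-\int_Mw^2\log w^2\operatorname{vol}(g).$$
So a bound on $F$ is a bound on $w$ in $H^1$. On $H^1$, the functional $F$ is weakly lower semicontinuous and $S$ is weakly sequentially continuous. Applying the claim to a constant sequence of metrics, the direct method gives a minimizer $w\ge0$. It solves
$$-4\Delta w+Rw-2\rho\,w\log w^2=(F+2\rho S)\,w .$$
The nonlinearity is subcritical, so an $H^1$-bound yields a $C^{2,1/2}$-bound. A non-negative, non-zero solution is positive by the strong maximum principle for logarithmic nonlinearities [26, 27]. Hence $w$ is smooth.

The same bounds hold uniformly for the minimizers $w_j$ of $g_j$. Each $C^2$-limit of them is a non-zero solution of the limiting equation and is therefore positive. So the $w_j$ are bounded away from zero, and Schauder estimates bound $f_j$ in $C^l$. The remaining statements follow by passing to the limit in $Y(g_j,f_j)\le Y(g_j,f')$ for fixed $f'$. ∎

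### 6.3. Limits of finite regularity

**Assumption.** *Until the end of section 7, conditions (A) and (B) hold.*

**Lemma.** *Let $g\in\mathcal M^l$ have volume one, and let $f\in C^2$ be a minimizer. Then $Z=0$ if and only if $g$ is Einstein. In that case $f$ is constant, $\operatorname{Ric}=\rho g$, and both $\Delta+\rho$ and $\Delta+2\rho$ are injective on functions of mean zero.*

*Proof.* By (3) and elliptic regularity $f\in C^l$, so lemma 3.2 applies. If $g$ is Einstein, then $Z$ is a Hessian plus a constant multiple of $g$. It is therefore orthogonal to itself and vanishes. Then $\Delta f$ is constant, so $f$ is constant and $\operatorname{Ric}=\rho g$.

Conversely, let $Z=0$. By (4),
$$\operatorname{Ric}=\rho g-\nabla^2f,\qquad(\Delta_f+2\rho)f=\text{const}.$$
Consider these equations in harmonic coordinates [12]. If $g\in C^{k,1/2}$, the second gives $f\in C^{k+2,1/2}$, and then the first gives $g\in C^{k+1,1/2}$. So the harmonic charts form a smooth atlas in which $g$ and $f$ are smooth. The resulting manifold is $C^1$-diffeomorphic, hence diffeomorphic, to $M$. By (A), $g$ is Einstein.

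The injectivity statements are clear for $\rho\le0$. For $\rho>0$ they follow from Lichnerowicz's lower bound $m\rho/(m-1)$ for the first eigenvalue and from (B). ∎

### 6.4. A neighborhood of the Einstein metrics

Let $\mathcal U$ be the set of all $g\in\mathcal M_1$ with the following properties.

1. There is only one normalized minimizer $f$.
2. The mapping $f\mapsto2\Delta f-|\nabla f|^2+R+2\rho(g,f)f$, acting on functions modulo constants, has injective derivative at this minimizer.
3. The operator $\Delta_f+2\rho$ is injective on functions of $\mu$-mean zero.

**Lemma.** *The set $\mathcal U$ is open and invariant. On $\mathcal U$ the minimizer depends smoothly on $g$, and $Y$ is regular. If $g_j\in\mathcal M_1$ converge in $\mathcal M^l$ to an Einstein metric, then $g_j\in\mathcal U$ for large $j$.*

*Proof.* Let $g_j\in\mathcal M_1$ converge in $\mathcal M^l$ to a metric $g$ with properties 1–3. The derivative in property 2 is a compact perturbation of
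$$2\Delta:C^{2,1/2}/\mathbb R\to C^{0,1/2}/\mathbb R ,$$
so it is invertible. By the implicit function theorem, the solutions of (3) near $(g,f)$ form a smooth graph over a neighborhood of $g$. By lemma 6.2 and property 1, all minimizers of $g_j$ lie on this graph for large $j$. Properties 2 and 3 express the invertibility of Fredholm operators of index zero and are open. Thus $g_j\in\mathcal U$ for large $j$.

This proves that $\mathcal U$ is open. Applying the implicit function theorem in all Hölder classes gives the smooth dependence, and (6) shows that $Y$ is regular.

By lemma 6.3, an Einstein metric in $\mathcal M^l$ that is such a limit has properties 1–3. Indeed, the derivative in property 2 is then $2(\Delta+\rho)$. ∎

### 6.5. The gradient structure near the Einstein metrics

**Lemma.** *On $\mathcal U$ there is a Sobolev-type metric $G^{\mathcal U}$ of order zero with $dY=G^{\mathcal U}(X,\cdot)$.*

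*Proof.* The metric $g$ is not a Hessian, since a Laplacian has mean zero. Let $\pi$ now be the $L^2(\mu)$-orthogonal projection onto the complement of the Hessians and of $g$. Then
$$\pi h=h+\nabla^2u(h)+a(h)\,g$$
with a unique constant $a(h)$ and a unique function $u(h)$ of $\mu$-mean zero. These operators are smooth in $g$. They differ from those of section 4.1 by smoothing operators of finite rank. Put
$$Dh=\big[\operatorname{Tr}\pi h+(\Delta_f+2\rho)u(h)\big],$$
$$G^{\mathcal U}(h,k)=\frac{e^{2S/m}}2\int_M\big(\langle\pi h,\pi k\rangle+Dh\,Dk\big)d\mu+\int_M\operatorname{Tr}h\operatorname{vol}(g)\int_M\operatorname{Tr}k\operatorname{vol}(g).$$
The principal symbol is positive definite by lemma 4.1. If $G^{\mathcal U}(h,h)=0$, then $\pi h=0$ and $(\Delta_f+2\rho)u(h)=0$. Property 3 gives $u(h)=0$, and the last term gives $a(h)=0$. So $h=0$.

By lemma 3.2 one has $\pi X=-2Z$ and $u(X)=-2[f]$. Equation (4) gives $DX=0$, and $\operatorname{Tr}X$ has integral zero. By (6),
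$$G^{\mathcal U}(X,k)=-e^{2S/m}\int_M\langle Z,k\rangle\,d\mu=dY(k).\qquad∎$$

## 7. Smoothing the entropy

Outside $\mathcal U$ the function $Y$ has to be replaced by a smooth one. Partitions of unity cannot be used directly, because $X$ loses two derivatives and the derivative of a cutoff function along $X$ is in general unbounded. The cutoff functions used below have a derivative that is bounded from one side. The approximations are then ordered so that the unbounded part has the favorable sign.

### 7.1. Control functions

Let $K_g$ be the integral kernel of $(1-\Delta)^{-s}$ with respect to $\operatorname{vol}(g)$. The operator $(1-\Delta)^s:H^s\to H^{-s}$ is an isomorphism that depends smoothly on $g\in\mathcal M^{3s}$, and $H^s\subset C^3$. Hence $K_g(x,\cdot)\in H^s$ is Lipschitz in $x$ and smooth in $g\in\mathcal M^{3s}$. Define
$$N_k(g)=\int_MK_g(x,x)^2\operatorname{vol}(g)+\sum_{j=0}^k\int_M|\nabla^j\operatorname{Rm}|^2\operatorname{vol}(g).$$
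These functions are regular by lemma 2.3.

**Lemma.** *For every $r\ge l$, the following holds for all large $k$. Each set $\{g\in\mathcal M_1:N_k(g)\le a\}$ is precompact in $\mathcal M^r$ modulo diffeomorphisms, and $XN_k$ is bounded from above on it.*

*Proof.* Let $N_k(g)\le a$. The spectral theorem gives $|u(x)|^2\le K_g(x,x)\,\|(1-\Delta)^{s/2}u\|_{L^2}^2$. Therefore
$$\|u\|_{L^4}\le a^{1/4}\|(1-\Delta)^{s/2}u\|_{L^2}.$$
Complex interpolation with the identity on $L^2$ yields the uniform Sobolev inequality
$$\|u\|_{L^{2d/(d-2)}}\le C\|u\|_{H^1},\qquad d=4s .$$

This inequality has two standard consequences. First, applying it to powers of $|T|$ and using Kato's inequality, one gets by iteration
$$\sup|T|\le C\sum_{j\le k_0}\|\nabla^jT\|_{L^2}$$
for all tensor fields $T$, where $k_0$ depends only on $d$. Second, balls of radius $t\le1$ have volume at least $ct^d$, see [7].

Thus $k-k_0$ derivatives of the curvature are uniformly bounded. The diameter is bounded because the volume is one. The injectivity radius is bounded from below by [8]. The Cheeger–Gromov compactness theorem [25] proves the first claim.

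It follows that the derivative along $X$ of the first term of $N_k$ is bounded. For the other terms one has Hamilton's inequality [15, theorem 13.4] along Ricci flow:
$$\frac d{dt}\int_M|\nabla^j\operatorname{Rm}|^2\operatorname{vol}(g)\le C\max|\operatorname{Rm}|\int_M|\nabla^j\operatorname{Rm}|^2\operatorname{vol}(g).$$
The normalization only adds a bounded multiple of the integral on the right. ∎

Fix $N=N_k$ as in the lemma for $r=l$. Then fix $N'=N_{k'}$ with $k'\ge k$ as in the lemma for $r=\max(l,k+4)$. On sublevel sets of $N'$ the functions $N$ and $|XN|$ are bounded, and $XN'$ is bounded from above.

By lemma 6.4 and precompactness, a metric with $N\le a$ lies in $\mathcal U$ as soon as $\int|X|^2\operatorname{vol}(g)$ is small enough in terms of $a$. So there is a smooth positive function $\varepsilon$ on $\mathbb R$ such that the regular function
$$q(g)=\frac1{\varepsilon(N(g))}\int_M|X|^2\operatorname{vol}(g)\qquad\text{satisfies}\qquad\{q\le4\}\subset\mathcal U .$$
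The derivative $|Xq|$ is bounded on sublevel sets of $N'$. Put
$$\mathcal K_a=\{g\in\mathcal M_1:N'(g)\le a,\ q(g)\ge1\}.$$
This set is precompact in $\mathcal M^l$ modulo diffeomorphisms, and none of its limit points is Einstein.

### 7.2. Approximation on precompact sets

**Lemma.** *For every $a$ there is $c_a>0$ with the following properties. On $\mathcal K_a\cap\mathcal U$ one has $XY\ge c_a$. For every $\eta>0$ there is a regular function $\hat Y$ on $\mathcal M_1$ such that*
$$Y\le\hat Y\le Y+\eta,\qquad X\hat Y\ge c_a\qquad\text{on }\mathcal K_a .$$

The idea is to replace the infimum over all $f$ by a Laplace integral over a finite dimensional family of functions that depends naturally on $g$.

*Proof.* All norms are taken with respect to $g$, and all bounds are uniform in $g\in\mathcal K_a$. By lemma 6.2 there is $A>0$ such that $|(1-\Delta)^sf|\le A$ for all normalized minimizers. For $z=(x_i,a_i)_{i=1}^n\in(M\times[-A,A])^n$ put
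$$f_z=\frac1n\sum_{i=1}^na_iK_g(x_i,\cdot).$$
There is a constant $B$, independent of $n$, which bounds the $C^3$-norms of $f_z$, of the derivative $Xf_z$, and of all normalized minimizers.

*Step 1: Almost minimizers.* It is claimed that there are $c_a,\delta>0$ such that
$$dY_{(g,f)}(X,\varphi)\ge2c_a \tag{9}$$
whenever $g\in\mathcal K_a$, $\|f\|_{C^3}\le B$, $\|\varphi\|_{C^3}\le B$ and $Y(g,f)\le Y(g)+\delta$.

Otherwise there is a sequence $(g_j,f_j,\varphi_j)$ violating (9) with $c_a=\delta=1/j$. After applying diffeomorphisms, a subsequence converges in $\mathcal M^l\times C^2\times C^2$ to some $(g,f,\varphi)$. By lemma 6.2, $f$ is a minimizer for $g$. In the limit $dY_{(g,f)}(X,\varphi)\le0$, so $Z=0$ by (7). By lemma 6.3 the metric $g$ is Einstein, which is impossible.

This proves the claim, and with it the estimate on $\mathcal K_a\cap\mathcal U$. One may decrease $\delta$ so that $\delta\le\eta$, without changing $c_a$.

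*Step 2: Choice of $n$.* Let $f$ be a normalized minimizer and $v=(1-\Delta)^sf$. Choose the points $x_i$ independently with law $\operatorname{vol}(g)$, and put $a_i=v(x_i)$. Then $f_z$ has expectation $f$, and its variance in the Hilbert space $H^s$ is at most $C/n$. So $n$ can be fixed such that, for every $g\in\mathcal K_a$, some $z$ satisfies $Y(g,f_z)\le Y(g)+\delta/4$.

Let $dz$ be the product of $n$ copies of $\operatorname{vol}(g)\otimes da/(2A)$. This is a probability measure. The function $z\mapsto Y(g,f_z)$ is uniformly Lipschitz, and volumes of balls are bounded from below. Hence the set where $Y(g,f_z)\le Y(g)+\delta/2$ has measure at least some $\theta>0$.

*Step 3: The Laplace integral.* For $T>0$ define
$$\hat Y(g)=-T\log\int\exp\big(-Y(g,f_z)/T\big)\,dz .$$
This is a smooth invariant function on $\mathcal M^l$, so it is regular by lemma 2.3. On $\mathcal K_a$,
$$Y\le\hat Y\le Y+\frac\delta2+T\log\frac1\theta .$$
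Let $\gamma$ be the probability measure proportional to $\exp(-Y(g,f_z)/T)\,dz$. Differentiating both the integrand and the measure $dz$ gives
$$X\hat Y=\int\Big(dY_{(g,f_z)}(X,Xf_z)-\frac T2\sum_{i=1}^n(\operatorname{Tr}X)(x_i)\Big)\,d\gamma(z).$$
The first term of the integrand is uniformly bounded. By (9) it is at least $2c_a$ outside the set where $Y(g,f_z)>Y(g)+\delta$. That set has $\gamma$-measure at most $\theta^{-1}e^{-\delta/(2T)}$. The second term is $O(nT)$. Both required estimates follow for small $T$. ∎

### 7.3. A smooth monotone functional

**Theorem.** *Assume (A) and (B). Then there is a regular function $E$ on $\mathcal M_1$ which equals $Y$ on $\{q\le2\}$ and satisfies $XE>0$ at every metric that is not Einstein.*

*Proof.* One may assume that $c_1\ge c_2\ge\cdots$. Let $b_0,b_1,\ldots$ be positive numbers with $2b_{n+1}\le b_n$, to be chosen below. Adding constants to the functions of lemma 7.2, one obtains regular functions $Y_n$ with
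$$Y+b_n\le Y_n\le Y+2b_n,\qquad XY_n\ge c_{n+1}\qquad\text{on }\mathcal K_{n+1}.$$
Fix a smooth non-decreasing function $\psi$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Define
$$\tilde Y=Y_0+\sum_{n\ge0}\psi(N'-n)\,(Y_{n+1}-Y_n),\qquad E=Y+\psi(q-2)\,(\tilde Y-Y).$$
The sum is locally finite, so $\tilde Y$ is regular. On $\{q>3\}$ one has $E=\tilde Y$, and on $\{q<4\}$ the function $Y$ is regular. Hence $E$ is regular.

On $\{q<2\}$ one has $E=Y$. There the claim follows from (7) and lemma 6.3.

Now let $q\ge1$ and $n\le N'\le n+1$. Then $\tilde Y$ is a convex combination of $Y_n$ and $Y_{n+1}$, and
$$-2b_n\le Y_{n+1}-Y_n\le0,\qquad0\le\tilde Y-Y\le2b_n .$$
Since $Y_{n+1}-Y_n\le0$, only an upper bound for $XN'$ is needed in the estimate
$$X\tilde Y\ge c_{n+2}+\psi'(N'-n)\,(Y_{n+1}-Y_n)\,XN'\ge c_{n+2}-C_nb_n .$$
The derivative $|Xq|$ is bounded on this set, and $XY\ge c_{n+2}$ where $q\le4$. Therefore
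$$XE\ge c_{n+2}-C_n'b_n .$$
The constants $C_n$ and $C_n'$ do not depend on the numbers $b_j$. It remains to choose $b_n<c_{n+2}/C_n'$. ∎

## 8. Normalized Ricci flow

### 8.1. The characterization

**Theorem.** *Let $m\ge3$. The following statements are equivalent.*

1. *Normalized Ricci flow is a gradient flow for an invariant weak Riemannian metric on $\mathcal M_1$.*
2. *It is the gradient flow of an invariant function for a Sobolev-type metric of order zero.*
3. *Conditions (A) and (B) hold.*

*Proof.* Clearly 2 implies 1. Lemmas 5.2 and 5.3 show that 1 implies 3.

Assume 3, and let $E$ be the function from theorem 7.3. On $\{q>0\}$, lemma 2.4 gives a metric $G'$ with $dE=G'(X,\cdot)$. On $\{q<2\}$ one has $dE=G^{\mathcal U}(X,\cdot)$ by lemma 6.5. Put
$$G=\big(1-\psi(2q-1)\big)\,G^{\mathcal U}+\psi(2q-1)\,G' .$$
This metric is smooth and invariant on all of $\mathcal M_1$, and $dE=G(X,\cdot)$. Positivity of an operator and of its principal symbol are preserved by convex combinations. So $G$ is of Sobolev type and has order zero. ∎

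### 8.2. Examples

**Corollary.** *The statements of theorem 8.1 hold on every closed three-manifold. They also hold on every closed manifold of dimension $m\ge3$ that carries no metric of positive scalar curvature.*

*They fail on $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$, on $\mathbb{CP}^n$ for $n\ge2$, and on $S^2\times M'$ whenever $M'$ carries an Einstein metric of positive scalar curvature. In the last two cases, normalized Ricci flow is not a gradient flow for any weak Riemannian metric.*

*Proof.* Compact three-dimensional solitons have constant curvature [18]. An Einstein three-manifold with $\rho=2$ is a quotient of the unit sphere. Its eigenvalues are of the form $j(j+2)$ with $j\in\mathbb N$, and none of these equals $4$.

In any dimension, a compact soliton with $\rho\le0$ is Einstein, and one with $\rho>0$ has positive scalar curvature [18]. This proves the second statement.

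The Koiso–Cao soliton [6, 10] on $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$ violates (A). The first eigenvalue of the Fubini–Study metric on $\mathbb{CP}^n$ is $2\rho$. For $n=1$ this eigenvalue persists on the Einstein product $S^2\times M'$. So (B) fails, and lemma 5.3 applies. ∎

## 9. Geodesic distance

### 9.1. Vanishing distance for Perelman's metric

In this section $f$ and $\mu$ again belong to $\lambda(g)$. Perelman's metric on $\mathcal M$ is
$$G^\lambda_g(h,h)=\int_M|h|^2\,d\mu .$$
The unweighted $L^2$-distance separates points of $\mathcal M$ [11], although between isometry classes it detects only the volume [21]. The weight destroys the separation on $\mathcal M$ itself. As in the vanishing results of Michor and Mumford [20], the short paths are produced by a fine oscillation.

**Theorem.** *Any two metrics in $\mathcal M$ can be joined by paths of arbitrarily small $G^\lambda$-length.*

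*Proof.* By passing through a third metric, one may assume that the end points $g_0$ and $g_1$ agree on a coordinate ball $B$. Let $g_t=(1-t)g_0+tg_1$. Fix $\eta>0$ and a cutoff function $0\le\beta\le1$ with compact support in $B$ which equals one on a smaller ball. Put $v=\eta\beta\cos(nx^1)$.

For the metric $e^{2v}g_t$, the quadratic form of $-4\Delta+R$ is
$$\int_Me^{(m-2)v}\Big(|2\nabla w+(m-1)w\nabla v|^2-(m-1)|\nabla v|^2w^2+Rw^2\Big)\operatorname{vol}(g_t),$$
where all quantities under the integral refer to $g_t$. Insert $w=w_0e^{-(m-1)v/2}$ with a fixed $w_0\ne0$ supported where $\beta=1$. This gives
$$\lambda(e^{2v}g_t)\le C-c\,\eta^2n^2$$
uniformly in $t$.

Let $w$ now be the normalized positive eigenfunction of $e^{2v}g_t$. Let $\kappa$ be a fixed cutoff function which vanishes near the support of $\beta$ and equals one outside $B$. Testing the eigenvalue equation with $\kappa^2w$ gives
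$$\int_M\big(4|\nabla(\kappa w)|^2+(R-\lambda)\kappa^2w^2\big)=4\int_M|\nabla\kappa|^2w^2\le C .$$
On the support of $\kappa$ the scalar curvature does not depend on $n$. Therefore $\mu(M\setminus B)\to0$ as $n\to\infty$, uniformly in $t$.

Consider the path
$$g_0\longrightarrow e^{2v}g_0\longrightarrow e^{2v}g_1\longrightarrow g_1 ,$$
where the first and last pieces change the exponent of the conformal factor linearly. Each of these has length at most $2\eta\sqrt m$, because $\mu$ is a probability measure. The velocity of the middle piece is bounded and vanishes on $B$. So its length tends to zero as $n\to\infty$. Since $\eta$ was arbitrary, the claim follows. ∎

### 9.2. Distance between isometry classes

**Corollary.** *For the metric $G$ of theorem 4.2, the distance between any two orbits of $\operatorname{Diff}(M)$ is zero.*

*Proof.* One has $\pi\nabla^2v=0$ and $D\nabla^2v=-\Delta_fv$. Along a smooth path $g_t$ one can therefore solve $D(\partial_tg_t+\nabla^2v_t)=0$ smoothly for $v_t$. Let $\phi_t$ be the flow of $\frac12\nabla v_t$. The squared $G$-speed of $\phi_t^*g_t$ is
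$$\frac12\int_M|\pi\,\partial_tg_t|^2\,d\mu\le\frac12\,G^\lambda(\partial_tg_t,\partial_tg_t).$$
Now theorem 9.1 applies. ∎

Whether Ricci flow has a gradient structure whose distance separates isometry classes is not decided here.
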